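\documentclass[10pt,leqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\na}{\nabla}
\newcommand{\p}{\partial}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Planar regularity for a self-driven Bernoulli problem]
{A short proof of planar regularity\\ for a self-driven Bernoulli problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dipierro, Karakhanyan and Valdinoci showed that minimizers of the two-phase
energy
$$J[u]=\int_\Om|\na u|^2+\Phi\big(\M_1(u),\M_2(u)\big),$$
where $\M_1$ and $\M_2$ are weighted volumes of the phases, have $C^1$ free
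boundaries in the plane. We give a short proof that quotes no result on free
boundaries.

We measure the mean oscillation of $\na u$ in each phase, and take its supremum
over all smaller discs centered on the free boundary. This supremum supplies
the compactness needed to linearize the problem. Viscosity solutions, Harnack
inequalities and epiperimetric inequalities are not used, and a degenerate
negative phase needs no separate treatment.

The proof gives flatness for continuous weights and $C^1$ regularity for Dini
weights. Two examples show that these hypotheses cannot be omitted.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The interface between two ideal fluids in the plane can be found by minimizing
a Dirichlet energy plus a volume, as in the works of Alt, Caffarelli and
Friedman~\cite{AC,ACF}. Bernoulli's law then appears as a prescribed jump of
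$|\na u|^2$ across the interface. Dipierro, Karakhanyan and
Valdinoci~\cite{DKV} let the energy depend nonlinearly on the volumes of the
phases, so that the size of the jump is selected by the minimizer. Their theory
culminates in the theorem that planar free boundaries are flat at every point
and of class~$C^1$, see \cite[Theorem~1.7]{DKV}. The purpose of this paper is
to prove that theorem from textbook facts about harmonic and Sobolev functions.

\subsection{Problem set-up}
Let $\Om\subset\R^n$ be open and bounded, $n\ge2$, and let $Q$ be measurable,
with $0<Q_1\le Q\le Q_2<\infty$. Given $\lambda_1\ge0$ and $\lambda_2>0$, put
$$\M_1(v):=\lambda_1\int_{\{v\le0\}}Q,\qquad
\M_2(v):=\lambda_2\int_{\{v>0\}}Q,\qquad m_*:=\lambda_2\int_\Om Q.$$
Since $\M_1$ is an affine function of $\M_2$, the energy of \cite{DKV} takes
the form
$$J[v]=\int_\Om|\na v|^2+\Phi_0\big(\M_2(v)\big).$$
As in that paper, $\Phi_0$ is nondecreasing on $[0,m_*]$ and differentiable in
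$(0,m_*)$.

Throughout, $u\in W^{1,2}(\Om)$ is a minimizer, meaning that $J[u]\le J[v]$
whenever $v-u\in W^{1,2}_0(\Om)$, and $\{u>0\}$ has positive measure. No sign
is imposed on $u$. We write
$$m:=\M_2(u),\qquad\Gamma:=\Om\cap\p\{u>0\}.$$
If $m=m_*$, then $u$ minimizes the Dirichlet energy, so it is harmonic and
positive, and there is nothing to prove. We therefore assume $0<m<m_*$. The
Bernoulli coefficient of $u$ is
$$\Lambda(x):=\lambda_2\,\Phi_0'(m)\,Q(x).$$
A \emph{blow-up} at $x_0\in\Gamma$ is a locally uniform limit of functions
\begin{equation}\label{rescale}
u_k(x):=\frac{u(x_k+r_kx)}{r_k},\qquad\text{with }x_k\in\Gamma,\quad
x_k\to x_0,\quad r_k\to0.
\end{equation}
It is important for us that the centers are allowed to move.

When $Q$ is continuous, $\omega$ denotes a nondecreasing modulus of continuity
of $Q$ on the compact subset of $\Om$ under consideration. We call $Q$
\emph{locally Dini} if on each compact set one can choose $\omega$ with
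$\int_0^1\omega(r)\,dr/r<\infty$.

\subsection{Main results}
We prove the planar regularity theorem in the following form.

\begin{thm}\label{main}
Let $n=2$ and $\Phi_0'(m)>0$.
\begin{itemize}
\item[(i)] If $Q$ is continuous, then every point $x_0\in\Gamma$ is flat: each
blow-up at $x_0$ is a two-plane solution
\begin{equation}\label{twoplane}
U(x)=\alpha\,(x\cdot e)^+-\beta\,(x\cdot e)^-,\qquad |e|=1,\quad
\alpha>\beta\ge0,\quad\alpha^2-\beta^2=\Lambda(x_0).
\end{equation}
Moreover, if $u_k\to U$ and $R,\delta>0$, then for large $k$
\begin{equation}\label{flat}
u_k>0\ \text{ in }B_R\cap\{x\cdot e\ge\delta\},\qquad
u_k\le0\ \text{ in }B_R\cap\{x\cdot e\le-\delta\}.
\end{equation}
\item[(ii)] If $Q$ is locally Dini, then near each of its points $\Gamma$ is
the graph of a $C^1$ function, with $\{u>0\}$ on one side. If
$Q\in C^{0,\gamma}_{\rm loc}(\Om)$, with $0<\gamma<1$, this function is
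$C^{1,\gamma}$.
\end{itemize}
\end{thm}

The statement of \cite[Theorem~1.7]{DKV} does not list a regularity assumption
on $Q$. Its proof uses continuity of $Q$ to take blow-ups. It then invokes
Caffarelli's theory \cite{C1,C2}, which needs a free boundary condition that is
at least H\"older continuous in~$x$. Theorem~\ref{main} covers all such
weights. With no assumption on $Q$, both conclusions are false:

\begin{prop}\label{examples}
Let $\Om$ be a small disc, $\lambda_2=1$ and $\Phi_0(t)=t$.
\begin{itemize}
\item[(a)] For some measurable $Q$ with values in $[\frac12,2]$, there is a
minimizer having a blow-up that is not a two-plane solution.
\item[(b)] For some $Q\in C^0(\Om)\cap W^{1,2}(\Om)$ with values in
$[\frac12,2]$, there is a minimizer whose free boundary has no tangent line at
one point.
\end{itemize}
\end{prop}

On the way we recover the BMO and Lipschitz estimates of
\cite[Theorems~1.1 and~1.3]{DKV}. For these, $Q$ is only measurable and
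$\Phi_0'(m)$ may vanish.

\begin{thm}\label{lip}
In every dimension, $u$ is locally Lipschitz in $\Om$ and harmonic in
$\Om\setminus\Gamma$.
\end{thm}

The difficult part of Theorem~\ref{main} is the passage from (i) to (ii). In
\cite{DKV}, flatness is obtained by two different arguments, according to
whether $u^-$ is degenerate. Minimizers are also identified as viscosity
solutions, and the passage is then left to \cite{C1,C2}. Three other routes are
now available for the classical functional. De Silva's method \cite{D}, extended
to two phases by De Silva, Ferrari and Salsa \cite{DFS}, rests on partial
Harnack inequalities, and has one improvement of flatness for the degenerate
case and another for the nondegenerate case. Spolaor and Velichkov \cite{SV}
prove planar epiperimetric inequalities by building competitors. Closest to us
is the variational linearization of Andersson, Shahgholian and Weiss
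\cite{ASW}. They approximate $\na u$ by a constant vector in each phase, allow
the negative slope to vanish, and obtain the flux condition from domain
variations, as we do. Their compactness comes from a strip estimate, proved by
a comparison construction with barriers. The results of \cite{D,DFS,ASW} hold
in all dimensions, while Theorem~\ref{main} concerns only the plane.

Our observation is that in the plane none of these estimates is needed. By
part~(i), $\Gamma$ is already flat in \emph{all} small discs. We can therefore
normalize by the largest oscillation of $\na u$, phase by phase, over all
subdiscs centered on $\Gamma$. This is a seminorm of BMO type, and a sequence
bounded in it cannot concentrate on a line. The linearization then converges
strongly, its limit is smooth by reflection, and the seminorm decays. This is
Lemma~\ref{decay}, which replaces the whole theory of flat free boundaries.

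Normalizing by a supremum over scales is an idea from Simon's proof of the
Schauder estimates \cite{S}; see \cite{FFS} for a recent use in an improvement
of flatness. The linear problem that we reach is, up to constants, the
transmission problem of \cite{DFS}. The steps before Lemma~\ref{decay} are
shortened forms of known arguments. We prove them in full and credit them where
they occur.

\subsection{Organization of the paper}
Section~\ref{sec:basic} contains a comparison inequality, and
Section~\ref{sec:ex} the examples, which are not used afterwards.
Theorem~\ref{lip} is proved in Section~\ref{sec:lip}. Nondegeneracy and the
Bernoulli condition occupy Sections~\ref{sec:nondeg} and~\ref{sec:fb}. The two
parts of Theorem~\ref{main} are proved in Sections~\ref{sec:blow}
and~\ref{sec:reg}.

\section*{Notation}
\begin{itemize}
\item $|A|$ is the Lebesgue measure of $A$, $\chi_A$ is its indicator, and
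$t^\pm:=\max\{\pm t,0\}$.
\item $\Om_+:=\{u>0\}$ and $\Om_-:=\{u\le0\}$. The zero set belongs to $\Om_-$.
\item $(\na u)_{x,r}:=\fint_{B_r(x)}\na u$. In the plane,
$\na^\perp:=(-\p_2,\p_1)$.
\item $D\Subset\Om$ is an arbitrary open set. A \emph{small} ball has its
center in $D$ and radius below a constant depending on $u$, $D$ and the data.
The constants $c$ and $C$ may depend on the same objects.
\end{itemize}

\section{Basic properties of minimizers}\label{sec:basic}

\begin{lem}
There are $C>0$ and $c\ge0$, with $c>0$ if $\Phi_0'(m)>0$, such that
\begin{equation}\label{compare}
\int_B|\na u|^2+c\,|\{v\le0<u\}|\le\int_B|\na v|^2+C\,|\{u\le0<v\}|
\end{equation}
whenever $B$ is a small ball and $v-u\in W^{1,2}_0(B)$.
\end{lem}

\begin{proof}
We have $\M_2(v)=m+s-t$, where $s$ and $t$ are the integrals of $\lambda_2Q$
over $\{u\le0<v\}$ and $\{v\le0<u\}$. Both are small with $B$. Considering
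separately $s\ge t$ and $s<t$, we get from differentiability and monotonicity
that
$$\Phi_0(m+s-t)-\Phi_0(m)\le\big(\Phi_0'(m)+1\big)s-\tfrac12\Phi_0'(m)\,t.$$
Now use $J[u]\le J[v]$.
\end{proof}

Taking $v=u-t\eta$, with $0\le\eta\in C_c^\infty(B)$ and $t\searrow0$, we see
that $u$ is subharmonic. Taking for $v$ the harmonic function $h$ with
$h-u\in W^{1,2}_0(B)$, we find
\begin{equation}\label{replace}
\int_B|\na(u-h)|^2=\int_B|\na u|^2-\int_B|\na h|^2\le C\,|B\cap\Om_-|.
\end{equation}

We also record an identity valid for any continuous $w\in W^{1,2}_{\rm loc}$
that is harmonic in $\{w\ne0\}$. Let $\eta$ be Lipschitz with compact support.
Test the equation with $\eta\operatorname{sgn}(w)(|w|-t)^+$ and let
$t\searrow0$. This gives
\begin{equation}\label{energy}
\int\eta\,|\na w|^2=-\int w\,\na w\cdot\na\eta,\qquad\text{hence}\qquad
\int_{B_r}|\na w|^2=\int_{\p B_r}w\,\p_rw\quad\text{for a.e. }r.
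\end{equation}

\section{Irregular free boundaries}\label{sec:ex}

Singular planar minimizers with discontinuous weights were constructed in
\cite{FV}. The failure of $C^1$ regularity for continuous data is familiar from
the study of the Poisson kernel, see \cite{J}. One calibration exhibits both
phenomena.

\begin{proof}[Proof of Proposition~\ref{examples}]
Write $z=re^{i\theta}$, with $|\theta|\le\pi$, and let $\Om:=B_{1/3}$. Choose a
smooth, real, $2\pi$-periodic function $\varphi$ with $\varphi(\theta)=\theta$
in the sector $\Sigma:=\{|\theta|<3\pi/4\}$. Set
$\ell:=\log(1/r)-i\varphi(\theta)$, so that $\ell=-\log z$ in $\Sigma$. For a
small $\delta>0$, define
$$F=F_1+iF_2:=z\,e^{i\vartheta},\qquad
\vartheta:=\begin{cases}\delta\sin\ell&\text{in case (a),}\\
\delta\sin\log\ell&\text{in case (b).}\end{cases}$$
Since $|\vartheta|+r|\na\vartheta|\le C\delta$, the map $F$ is Lipschitz and
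$|DF-I|\le C\delta$. Hence $Q:=|\na F_2|^2$ takes values in $[\frac12,2]$.
Also, $F_1=|F|\cos(\theta+\operatorname{Re}\vartheta)$ is positive only inside
$\Sigma$, where $F$ is holomorphic.

Let $u:=F_1^+$ and $X:=-\na^\perp F_2$. Then $\dv X=0$ and $|X|^2=Q$ in $\Om$,
while $X=\na u$ in $\{u>0\}$. If $v-u\in W^{1,2}_0(\Om)$, then also
$v^+-u\in W^{1,2}_0(\Om)$, and
$$J[v]\ge\int_{\{v>0\}}\big(|\na v|^2+|X|^2\big)\ge2\int_\Om X\cdot\na v^+
=2\int_\Om X\cdot\na u=J[u].$$
So $u$ is a minimizer. Its free boundary consists of the origin and the two
arcs $\theta+\operatorname{Re}\vartheta=\pm\pi/2$.

In case (a) these arcs are not straight. Since $u(e^{-2\pi}z)=e^{-2\pi}u(z)$,
the function $u$ agrees in $\Om$ with one of its blow-ups.

In case (b) we have $\vartheta=\delta\sin\log\log(1/r)+o(1)$ as $r\to0$. The
polar angle of each arc therefore oscillates, and there is no tangent at the
origin. Finally, $\operatorname{Im}\vartheta$, $r\na\vartheta$ and
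$r^2D^2\vartheta$ are all $O(1/|\log r|)$. Thus
$|Q-1|+r|\na Q|\le C/|\log r|$, and $Q\in C^0(\Om)\cap W^{1,2}(\Om)$.
\end{proof}

\section{BMO estimate and Lipschitz continuity}\label{sec:lip}

As in \cite{DKV}, we combine a BMO bound with the monotonicity formula of
\cite{ACF}. The second step is quick, because a large average gradient is felt
by both phases.

\begin{proof}[Proof of Theorem~\ref{lip}]
Let $S(x,r)^2:=\fint_{B_r(x)}|\na u-(\na u)_{x,r}|^2$. By \eqref{replace} and
the interior estimate for $D^2h$,
$$S(x,\rho r)\le C\rho\,S(x,r)+C\rho^{-n/2}\qquad\text{for }0<\rho\le\tfrac12.$$
Fix $\rho$ with $C\rho\le\frac12$ and iterate. We obtain $S\le C$ on all small
balls, that is, $\na u\in BMO_{\rm loc}$. By the John--Nirenberg and Morrey
inequalities, $u$ is continuous and
\begin{equation}\label{affine}
|u(y)-u(x)-(\na u)_{x,r}\cdot(y-x)|\le Cr\qquad\text{for }y\in B_r(x).
\end{equation}
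Small perturbations supported in $\{u\ne0\}$ do not change $\M_2$, so $u$ is
harmonic there. A zero of $u$ outside $\Gamma$ is a local maximum of a
subharmonic function, so $u$ vanishes near it. Hence $u$ is harmonic in
$\Om\setminus\Gamma$.

Next we claim that, on small balls centered at a zero $z$ of $u$,
\begin{equation}\label{product}
\fint_{B_r(z)}|\na u^+|^2\ \fint_{B_r(z)}|\na u^-|^2\le C.
\end{equation}
For $n=2$, the argument of \cite{ACF} is as follows.\footnote{For $n\ge3$,
which is not needed for Theorem~\ref{main}, we quote the formula itself, see
\cite{ACF} and \cite[Chapter~12]{CS}. Let $w_\pm\ge0$ be continuous and
subharmonic in $B_{2R}$, with $w_+w_-=0$ and $w_\pm(0)=0$, and let
$I_\pm(r):=\int_{B_r}|\na w_\pm|^2|x|^{2-n}$. Then $r^{-4}I_+I_-$ is
nondecreasing on $(0,R]$, and $I_\pm(R)\le C_nR^{-n}\int_{B_{2R}}w_\pm^2$.
Applied to $u^\pm(z+\cdot)$, this gives \eqref{product}.}
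Let $I_\pm(r):=\int_{B_r(z)}|\na u^\pm|^2$, and let $r\theta_\pm$ be the length
of $\{\pm u>0\}\cap\p B_r(z)$. For a.e.\ $r$ with $I_+I_->0$, both angles are
positive by \eqref{energy}. The same identity and Wirtinger's inequality on
each arc give, with norms in $L^2(\p B_r(z))$,
$$I_\pm\le\|u^\pm\|\,\|\p_ru^\pm\|\le\frac{r\theta_\pm}{\pi}\,
\|\p_\tau u^\pm\|\,\|\p_ru^\pm\|\le\frac{r\theta_\pm}{2\pi}\,I_\pm'.$$
Since $\theta_++\theta_-\le2\pi$, we get $(\log I_+I_-)'\ge4/r$. So
$r^{-4}I_+I_-$ is nondecreasing, and \eqref{product} follows.

Now let $p:=(\na u)_{z,r}$. If $|p|$ is large, then \eqref{affine} shows that
$\pm u>0$ on the caps $\{y\in B_r(z):\pm p\cdot(y-z)>|p|r/2\}$. Each cap fills
a fixed fraction of the ball, and $S(z,r)\le C$. Hence both factors in
\eqref{product} are at least $c|p|^2-C$, and so $|p|\le C$.

Finally, suppose that $u(x)\ne0$ and that the nearest zero $z$ is at a small
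distance $d$. By the mean value property,
$$|\na u(x)|=|(\na u)_{x,d}|\le|(\na u)_{z,2d}|+CS(z,2d)\le C.$$
If there is no zero close to $x$, the mean value property on a ball of fixed
radius bounds $\na u(x)$. Since $\na u=0$ a.e.\ in $\{u=0\}$, the proof is
complete.
\end{proof}

\section{Nondegeneracy of minimizers}\label{sec:nondeg}

From now on $n=2$, $\Phi_0'(m)>0$ and $Q$ is continuous. We let $L$ be a bound
for $|\na u|$ on small discs. The competitor below is the one used for
perimeter bounds in \cite{B}; see also \cite[Chapters~4 and~5]{V} for arguments
of this kind.

\begin{lem}
On every small disc $B_r(x)$,
\begin{align}
|\{0<u\le t\}\cap B_r(x)|&\le Ctr&&\text{for all }t>0,\label{layer}\\
\sup_{B_r(x)}u&\ge cr&&\text{if }x\in\Om_+\cup\Gamma.\label{nondeg}
\end{align}
\end{lem}

\begin{proof}
In \eqref{layer} we may assume $t\le r$. Let $\eta\ge0$ equal $1$ in $B_r(x)$
and $0$ outside $B_{2r}(x)$, with $|\na\eta|\le1/r$. The function
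$v:=(u^+-t\eta)^+-u^-$ satisfies $v\le u$ and $|\na v|\le|\na u|+t/r$. By
\eqref{compare},
$$c\,|\{0<u\le t\}\cap B_r(x)|\le|B_{2r}|\,\big(2Lt/r+t^2/r^2\big)\le Ctr.$$

Now put $\delta(r):=r^{-1}\sup_{B_r(x)}u^+$. Taking $t=r\delta(r)$ in
\eqref{layer}, we get $\int_{B_r(x)}u^+\le Cr^3\delta(r)^2$. As $u^+$ is
subharmonic, it follows that $\delta(r/2)\le C_*\delta(r)^2$. If
$\delta(r)\le1/C_*$, then $\delta(2^{-j}r)\le1/C_*$ for all $j$, and so
$u(x)\le0$. This proves \eqref{nondeg} on $\Om_+$, and by continuity on
$\Gamma$.
\end{proof}

\section{Free boundary condition}\label{sec:fb}

We use the domain variations of \cite{AC,ACF}, with the weight frozen at one
point. Thanks to \eqref{layer}, no derivative of $Q$ is required. For a
function $w$ and a number $\lambda$, define the matrix
$$T[w,\lambda]:=2\,\na w\otimes\na w-\big(|\na w|^2+\lambda\chi_{\{w>0\}}\big)I.$$

\begin{lem}
If $B=B_r(x)$ is a small disc and $\xi\in C_c^\infty(B,\R^2)$, then
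\begin{equation}\label{stress}
\Big|\int T[u,\Lambda(x)]:D\xi\,\Big|\le C\,r\,\omega(r)\,\|\xi\|_\infty.
\end{equation}
\end{lem}

\begin{proof}
For small $|t|$, let $F_t:={\rm id}+t\xi$ and $u_t:=u\circ F_t^{-1}$. Changing
variables,
\begin{align*}
\int|\na u_t|^2-\int|\na u|^2&=t\int\big(|\na u|^2\dv\xi
-2\,\na u\cdot D\xi\,\na u\big)+o(t),\\
|\{u_t>0\}|-|\{u>0\}|&=t\int_{\Om_+}\dv\xi+o(t).
\end{align*}
We have $|u_t-u|\le s:=L|t|\,\|\xi\|_\infty$. Hence $\{u_t>0\}$ and $\{u>0\}$
differ only inside $A\cup F_t(A)$, where $A:=\{0<u\le s\}\cap B$. This set has
measure at most $Csr$, by \eqref{layer}, and $|Q-Q(x)|\le\omega(r)$ on it.
Therefore
$$\Big|\M_2(u_t)-m-t\,\lambda_2Q(x)\int_{\Om_+}\dv\xi\,\Big|
\le Csr\,\omega(r)+o(t).$$
Since $\Phi_0$ is differentiable at $m$, we conclude that
$$0\le J[u_t]-J[u]\le-t\int T[u,\Lambda(x)]:D\xi
+C|t|\,r\,\omega(r)\|\xi\|_\infty+o(t).$$
Divide by $|t|$ and let $t\to0$ from both sides.
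\end{proof}

\section{Blow-up limits}\label{sec:blow}

By Theorem~\ref{lip}, every sequence \eqref{rescale} has a subsequence that
converges locally uniformly. The limit $U$ is globally Lipschitz, vanishes at
the origin, and is harmonic in $\{U\ne0\}$. By \eqref{nondeg}, we have
$U^+\not\equiv0$.

\begin{lem}\label{strong}
If $u_k\to U$ is a blow-up at $x_0$, then $\na u_k\to\na U$ and
$\chi_{\{u_k>0\}}\to\chi_{\{U>0\}}$ in $L^2_{\rm loc}(\R^2)$. Moreover,
$\dv T[U,\Lambda(x_0)]=0$.
\end{lem}

\begin{proof}
The gradients converge weakly. Applying \eqref{energy} to $u_k$ and to $U$, we
get $\int\eta|\na u_k|^2\to\int\eta|\na U|^2$, so they converge strongly. The
indicators converge pointwise in $\{U>0\}$. The set
$\{U\le0<u_k\}\cap B_R$ has measure at most $CR\sup_{B_R}|u_k-U|$, by
\eqref{layer}. We can now pass to the limit in the rescaled form
of~\eqref{stress}.
\end{proof}

We classify the blow-ups by comparing Weiss's energy \cite{W} at zero and at
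infinity. This is done in \cite{DKV} when $u^-$ is degenerate, and it works
equally well in general.

\begin{proof}[Proof of Theorem~\ref{main}(i)]
Let $U$ be a blow-up at $x_0$, and set $\lambda:=\Lambda(x_0)$,
$$A(r):=\int_{B_r}\big(|\na U|^2+\lambda\chi_{\{U>0\}}\big),\qquad
W(U,r):=\frac{A(r)}{r^2}-\frac1{r^3}\int_{\p B_r}U^2.$$
Test $\dv T[U,\lambda]=0$ with $\eta(|x|)\,x$, and let $\eta$ tend to
$\chi_{[0,r]}$. Using \eqref{energy}, we find for a.e.~$r$
$$rA'(r)-2r\int_{\p B_r}(\p_rU)^2=2\lambda\,|\{U>0\}\cap B_r|
=2A(r)-2\int_{\p B_r}U\,\p_rU.$$
Consequently
$$\frac{d}{dr}W(U,r)=\frac2{r^2}\int_{\p B_r}\Big(\p_rU-\frac Ur\Big)^2.$$
Thus the bounded, locally Lipschitz function $W(U,\cdot)$ is nondecreasing. If
it is constant, then $U$ is homogeneous of degree one.

Suppose first that $U=r\,w(\theta)$ is homogeneous. Then $w''+w=0$ where
$w\ne0$. So each component of $\{U\ne0\}$ is a half-plane on which $U$ is
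linear, and $U=\alpha(x\cdot e)^+-\beta(x\cdot e)^-$ with $\alpha>0$ and
$\beta\in\R$. If $\beta<0$, then $|\{u_k\le0\}\cap B_1|\to0$, and
\eqref{replace} makes $U$ harmonic in $B_1$, which is absurd. Hence
$\beta\ge0$. The equation $\dv T[U,\lambda]=0$ says that
$\alpha^2-\beta^2=\lambda$. So $U$ has the form \eqref{twoplane}, and
$W(U,\cdot)=\lambda\pi/2$ by~\eqref{energy}.

For a general $U$, let $s_j\to0$ or $s_j\to\infty$. Along a subsequence,
$U(s_j\,\cdot)/s_j$ converges locally uniformly to some $V$. By
Lemma~\ref{strong}, $W(u_k,\cdot)\to W(U,\cdot)$ locally uniformly in
$(0,\infty)$. Hence, if $k(j)$ grows fast enough, the functions
$v_j:=u_{k(j)}(s_j\,\cdot)/s_j$ form a sequence of type \eqref{rescale} with
$$v_j\to V,\qquad W(v_j,r)-W(U,s_jr)\to0\quad\text{for every }r>0.$$
So $V$ is a blow-up at $x_0$, and by Lemma~\ref{strong} again
$W(V,r)=\lim_jW(U,s_jr)$. This limit does not depend on $r$. Therefore $V$ is
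homogeneous and the limit is $\lambda\pi/2$. The monotone function $W(U,\cdot)$
thus has the same limit at zero and at infinity, and $U$ itself is homogeneous.

The first half of \eqref{flat} follows from uniform convergence, and the second
from \eqref{nondeg}.
\end{proof}

\section{Regularity of the free boundary}\label{sec:reg}

\subsection{Oscillation of the gradient in each phase}
For $x\in\Gamma$, define
\begin{gather*}
p_\pm(x,r):=\fint_{B_r(x)\cap\Om_\pm}\na u,\qquad
E(x,r):=\Big(\frac1{r^2}\sum_\pm\int_{B_r(x)\cap\Om_\pm}
|\na u-p_\pm(x,r)|^2\Big)^{1/2},\\
\cE(x,r):=\sup\big\{E(y,s):\ y\in\Gamma,\ B_s(y)\subseteq B_r(x)\big\}.
\end{gather*}
These quantities are unchanged by the rescaling \eqref{rescale}. By
Theorem~\ref{main}(i), Lemma~\ref{strong} and compactness,
\begin{equation}\label{vmo}
r^{-2}|B_r(x)\cap\Om_\pm|\to\frac\pi2\quad\text{and}\quad E(x,r)\to0
\qquad\text{as }r\to0,\text{ uniformly for }x\in\Gamma\cap D.
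\end{equation}
In particular, each phase occupies an area of at least $s^2$ in a small disc
$B_s(y)$ with $y\in\Gamma$. By Jensen's inequality,
\begin{equation}\label{drift}
|p_\pm(y,s)-p_\pm(x,r)|\le\frac rs\,E(x,r)\qquad
\text{if }x,y\in\Gamma\text{ and }B_s(y)\subseteq B_r(x)\text{ are small.}
\end{equation}

\begin{lem}\label{decay}
There is a constant $C_0$ with the following property. For each
$\rho\in(0,\frac12)$ there are $r_\rho,C_\rho>0$ such that
\begin{equation}\label{eq:decay}
\cE(x,\rho r)\le C_0\,\rho\,\cE(x,r)+C_\rho\,\omega(r)
\end{equation}
whenever $x\in\Gamma$, $r\le r_\rho$ and $B_r(x)\subseteq D$.
\end{lem}

\begin{proof}
If $B_s(y)\subseteq B_{\rho r}(x)$, then $B_{s/\rho}(y)\subseteq B_r(x)$. So it
suffices to prove \eqref{eq:decay} with $E(x,\rho r)$ on the left. Suppose that
this fails for some $\rho$, with $C_0$ to be fixed at the end. Then there are
discs $B_{r_k}(x_k)\subseteq D$, with $x_k\in\Gamma$ and $r_k\to0$, such that
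\begin{equation}\label{contra}
\e_k:=\cE(x_k,r_k)\ge E(x_k,\rho r_k)>C_0\,\rho\,\e_k+k\,\omega(r_k).
\end{equation}
Thus $\e_k>0$ and $\omega(r_k)=o(\e_k)$. Also $\e_k\to0$, by \eqref{vmo}. We
pass to subsequences freely.

Rescale as in \eqref{rescale}, and rotate so that
$p_+(x_k,r_k)=\alpha_ke_1$ with $\alpha_k\ge0$. Write
$p_-(x_k,r_k)=\beta_ke_1+\tau_ke_2$. By Theorem~\ref{main}(i) and
Lemma~\ref{strong},
$$u_k\to\alpha x_1^+-\beta x_1^-,\qquad
(\alpha_k,\beta_k,\tau_k)\to(\alpha,\beta,0),\qquad
\chi_k:=\chi_{\{u_k>0\}}\to H:=\chi_{\{x_1>0\}}\ \text{ in }L^2(B_1),$$
where $0\le\beta<\alpha\le L$ and $\alpha^2\ge\inf\Lambda>0$. Put
$$a_k:=\alpha_k\chi_k+\beta_k(1-\chi_k),\qquad
b_k:=\beta_k\chi_k+\alpha_k(1-\chi_k),$$
and let $a$ and $b$ be their limits in $L^2(B_1)$. Define the vector field
$g_k$ by
\begin{equation}\label{gk}
\na u_k=a_ke_1+\tau_k(1-\chi_k)e_2+\e_kg_k.
\end{equation}
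Then $\|g_k\|_{L^2(B_1)}\le1$, so $g_k\rightharpoonup g$ in $L^2(B_1)$. By
\eqref{flat}, on any disc compactly contained in $B_1\setminus\{x_1=0\}$ the
field $g_k$ is, for large $k$, the gradient of a harmonic function. Hence the
same is true of $g$, and $g_k\to g$ locally uniformly in
$B_1\setminus\{x_1=0\}$.

\smallskip
\noindent\emph{Step 1: $g_k\to g$ strongly in $L^2(B_{1/2})$.}
Fix $\delta\in(0,\frac1{12})$. For large $k$, by \eqref{flat}, every horizontal
segment $[-\delta,\delta]\times\{t\}$ with $|t|\le\frac12$ meets $\p\{u_k>0\}$.
So the strip $B_{1/2}\cap\{|x_1|<\delta\}$ is covered by $C/\delta$ discs
$B_{3\delta}(y)$ with $y\in B_{3/4}\cap\p\{u_k>0\}$.

Double such a disc until its radius lies in $(\frac18,\frac14]$, and then pass
to $B_1$. This takes at most $C|\log\delta|$ steps. On every disc of the chain
$E\le\e_k$, by the definition of $\cE$. So, by \eqref{drift}, the phase
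averages of $\na u_k$ on $B_{3\delta}(y)$ and on $B_1$ differ by at most
$C\e_k|\log\delta|$. It follows that
$\int_{B_{3\delta}(y)}|g_k|^2\le C\delta^2\log^2\delta$, and therefore
$$\int_{B_{1/2}\cap\{|x_1|<\delta\}}|g_k|^2\le C\delta\log^2\delta.$$
The right side tends to $0$ with $\delta$, and the convergence is uniform
outside the strip. This proves the claim.

\smallskip
\noindent\emph{Step 2: there are constants $c_1,c_2$ such that, in the sense of
distributions in $B_1$,}
\begin{equation}\label{linear}
\operatorname{curl}(b\,g-c_1He_2)=0,\qquad\dv(a\,g+c_2He_1)=0.
\end{equation}
Fix $\zeta_0\in C_c^\infty(B_1)$ with $\int H\,\p_1\zeta_0=1$. By \eqref{gk},
$$\e_kb_kg_k-\alpha_k\tau_k\chi_ke_2
=\na\big(\beta_ku_k^+-\alpha_ku_k^--\alpha_k\beta_kx_1-\alpha_k\tau_kx_2\big).$$
Integrating against $\na^\perp\zeta_0$ shows that $\tau_k=O(\e_k)$. Dividing by
$\e_k$ and passing to the limit gives the first equation, with
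$c_1:=\lim\alpha_k\tau_k/\e_k$.

For the second, put $w_k:=\na u_k-a_ke_1$, so that
$\|w_k\|_{L^2(B_1)}=O(\e_k)$, and let
$\sigma_k:=\alpha_k^2-\beta_k^2-\Lambda(x_k)$. Identify vectors with complex
numbers, with $e_1=1$. The first column of $T[u_k,\Lambda(x_k)]$ is then
\begin{align*}
Y_k&:=(\na u_k)^2-\Lambda(x_k)\chi_k=(a_k+w_k)^2-\Lambda(x_k)\chi_k\\
&\phantom{:}=\beta_k^2e_1+\sigma_k\chi_ke_1+2\e_ka_kg_k
+2\beta_k\tau_k(1-\chi_k)e_2+w_k^2.
\end{align*}
By \eqref{stress}, rescaled and applied to $\xi=\zeta e_1$,
$$\int Y_k\cdot\na\zeta=O(\omega(r_k))=o(\e_k)\qquad
\text{for each }\zeta\in C_c^\infty(B_1).$$
The constant $\beta_k^2e_1$ contributes nothing, and $w_k^2$ contributes
$O(\e_k^2)$. The choice $\zeta=\zeta_0$ shows that $\sigma_k=O(\e_k)$. Now
divide by $2\e_k$ and pass to the limit. Since $(1-H)e_2$ has zero divergence,
we get the second equation, with $c_2:=\lim\sigma_k/(2\e_k)$.

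Testing \eqref{linear} with $\zeta_0$ also gives $|c_1|+|c_2|\le CL$, with $C$
absolute.

\smallskip
\noindent\emph{Step 3: reflection.}
By \eqref{linear}, there are $\phi,\psi\in W^{1,2}(B_1)$ with
$$\na\phi=b\,g-c_1He_2,\qquad\na^\perp\psi=a\,g+c_2He_1.$$
Both are harmonic off the line $\{x_1=0\}$. Let $\cR$ be the reflection in this
line. The odd functions $\phi-\phi\circ\cR$ and $\psi-\psi\circ\cR$ have zero
trace on the line, so they are harmonic in all of $B_1$. In $\{x_1>0\}$, with
$g^*(x):=\cR\,g(\cR x)$, we have
$$\na(\phi-\phi\circ\cR)=\beta g-\alpha g^*-c_1e_2,\qquad
\na^\perp(\psi-\psi\circ\cR)=\alpha g+\beta g^*+c_2e_1.$$
Since $\alpha^2+\beta^2\ge\inf\Lambda$, we can solve for $g$ and $g^*$, whether
or not $\beta$ vanishes. Interior estimates then give $|Dg|\le C_1$ in both
halves of $B_{1/2}$, where $C_1$ depends only on $L$ and $\inf\Lambda$.

Let $g_\pm$ be the limits of $g$ at the origin from $\{\pm x_1>0\}$. An average
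is the best constant approximation in $L^2$. Hence, by Step~1,
$$\limsup_{k\to\infty}\frac{E(x_k,\rho r_k)^2}{\e_k^2}
\le\lim_{k\to\infty}\frac1{\rho^2}\int_{B_\rho}
\big|g_k-\chi_kg_+-(1-\chi_k)g_-\big|^2
\le\frac1{\rho^2}\int_{B_\rho}C_1^2|x|^2=\frac\pi2\,C_1^2\rho^2.$$
This contradicts \eqref{contra} if $C_0:=2C_1$.
\end{proof}

\subsection{Continuity of the normal}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
Let $x_0\in\Gamma\cap D$. Fix $\rho$ with $C_0\rho\le\frac12$, and a small
$R\le r_\rho$ with $B_{2R}(x_0)\subseteq D$. Let
$\Gamma':=\Gamma\cap B_R(x_0)$ and
$\mu_j:=\sup_{x\in\Gamma'}\cE(x,\rho^jR)$, so that $\mu_0\le2L$. By
Lemma~\ref{decay},
\begin{equation}\label{iterate}
\mu_{j+1}\le C_0\rho\,\mu_j+C_\rho\,\omega(\rho^jR).
\end{equation}
The Dini condition gives $\sum_j\omega(\rho^jR)<\infty$, hence
$\sum_j\mu_j<\infty$. By \eqref{drift}, the continuous functions $p_+(\cdot,r)$
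converge uniformly on $\Gamma'$, as $r\to0$, to a continuous function $p$.

If $u_k\to U$ is any blow-up at $z\in\Gamma'$, written as in \eqref{twoplane},
then
$$\alpha e=\lim_{k\to\infty}p_+(x_k,r_k)=p(z).$$
So $p(z)\ne0$, and all blow-ups at $z$ have the same direction. Given distinct
points $x_k,y_k\in\Gamma$ tending to $z$, apply \eqref{flat} with
$r_k:=|y_k-x_k|$. We obtain
\begin{equation}\label{chord}
p(z)\cdot(y-x)=o(|y-x|)\qquad\text{as }x,y\to z\text{ in }\Gamma.
\end{equation}

Choose coordinates in which $x_0=0$ and $p(0)$ is a positive multiple of $e_1$,
and consider a small square $(-s,s)^2$. By \eqref{chord}, any two points of
$\Gamma$ in the square satisfy $|x_1-y_1|\le|x_2-y_2|$. By \eqref{flat}, we have
$u(-s/2,t)\le0<u(s/2,t)$ for $|t|<s$. So each horizontal segment of the square
contains exactly one point $(f(t),t)$ of $\Gamma$, with $\Om_+$ to its right
and $\Om_-$ to its left. The function $f$ is Lipschitz, and \eqref{chord} shows
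that it is differentiable, with
$$f'(t)=-\frac{p\cdot e_2}{p\cdot e_1}\big(f(t),t\big).$$
Hence $f\in C^1$.

If $\omega(r)\le Cr^\gamma$, choose $\rho$ with $C_0\rho\le\frac12\rho^\gamma$.
Then \eqref{iterate} gives $\mu_j\le C\rho^{j\gamma}$. Thus $E(x,r)$ and
$|p(x)-p_+(x,r)|$ are at most $Cr^\gamma$ on $\Gamma'$. Applying \eqref{drift}
to $B_r(y)\subseteq B_{2r}(x)$, with $r:=|x-y|$, we get
$|p(x)-p(y)|\le C|x-y|^\gamma$. Hence $f\in C^{1,\gamma}$.
\end{proof}

\end{document}
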